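\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newcounter{blk}[section]
\renewcommand{\theblk}{\thesection.\arabic{blk}}
\newcommand{\blk}{\par\bigskip\refstepcounter{blk}\noindent\theblk.\ }
\newcommand{\txt}{\par\bigskip}
\newenvironment{stm}[1]{\textbf{#1 : }\itshape}{\par\medskip}
\newenvironment{pf}{\par\noindent\textbf{Proof : }}{\ $\square$\par}

\begin{document}

\title{On decidable type theories and toposes with finite hom-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which finitely axiomatized theories of intuitionistic higher order logic are decidable, or equivalently which finitely presented elementary toposes have a solvable word problem. The proof rests on a classification of all elementary toposes with finite hom-sets: they are the categories of finite continuous presheaves on those profinite categories which have finitely many objects, and finitely many isomorphism classes in each slice. Applying this to the filter quotients of a syntactic topos, we show that a finitely axiomatized theory is decidable if and only if it proves a numerical bound on the size of $P\Omega$ and of each of its basic types.
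\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{Keywords.} elementary topos, profinite category, intuitionistic type theory, decidability}
\footnotetext{\emph{2020 Mathematics Subject Classification.} 18B25, 03G30, 03B25.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\tableofcontents

\section{Introduction}

Higher order logic without an axiom of infinity has models in which every type is finite, and so some of its theories are decidable. In classical logic it is clear which ones. A theory that bounds the size of its basic types describes a finite list of finite structures, the simplest instance being Henkin's theory of propositional types \cite{henkin}. Any other theory is undecidable by Trakhtenbrot's theorem \cite{trakhtenbrot}.

In intuitionistic logic, that is, in the logic of elementary toposes, both halves of this picture fail. Quantification over propositions is already enough to produce undecidability (\cite{gabbay}, \cite{lob}). We will also see that a single axiom which bounds the size of every type can have a continuum of complete extensions.

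\txt
This paper settles the decision problem for finitely axiomatized intuitionistic theories. By theorem \ref{MainTh}, such a theory is decidable exactly when it proves a numerical bound on the size of its basic types and of the one further type $P\Omega$, the power object of the object of truth values. It is then complete for its models in finite presheaves on finite categories. A bound on $\Omega$ alone is not enough: the higher order theory of every non-classical intermediate logic is undecidable, even the three-valued one (corollary \ref{Intermediate}).

\txt
To get there we answer a structural question: what are the elementary toposes whose hom-sets are finite? These are the toposes which have a geometric morphism to the topos of finite sets. When this morphism is bounded, the topos consists of the finite presheaves on a finite category (see \cite[B3.3 and C2.2]{elephant}). The standard unbounded examples are the categories of finite continuous actions of profinite groups, and the Boolean case belongs to Galois theory (\cite[V]{sga1}, \cite{barr}; see also \cite{bi}). Theorem \ref{ClassTh} gives the complete list, with no assumption of boundedness, of Booleanness or of existence of a fibre functor. As far as we know, neither this classification nor the criterion for decidability was known.

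\txt
The closest earlier work is Uramoto's semi-Galois theory \cite{uramoto}, which recovers a profinite monoid from a category \emph{given} with a conservative exact functor to finite sets; see also \cite{ye}. Our proposition \ref{Reconstruct} is the version of this reconstruction with several objects, and its method goes back to Grothendieck. What we add is that the subobject classifier produces the fibre functors (lemma \ref{FewPoints}), and that the single object $P\Omega$ controls both the resulting profinite category (proposition \ref{Orbits}) and the size of all other power objects (proposition \ref{Power}). A different finiteness condition on elementary toposes, being finitely propositional, is studied in \cite{aaa}, where the corresponding algebras of truth values are determined.

\txt
Section \ref{SecPrelim} fixes the terminology and lists the standard facts we use. Section \ref{SecStatement} states the two theorems and proves their easier implications. Section \ref{SecCore} proves the classification, and section \ref{SecGeneral} deduces from it the criterion for decidability. Section \ref{SecEx} constructs a continuum of toposes with finite hom-sets and pairwise distinct theories. They show that finite axiomatizability cannot be dropped from the criterion.

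\section{Preliminaries}\label{SecPrelim}

\subsection{Type theories}

We reason in ordinary set theory with choice. A topos is an elementary topos, and no natural number object is assumed. Apart from $\Set$ and categories of set-valued presheaves, all toposes are essentially small. We write $PX$ for the power object of $X$, $\Omega=P1$ for the subobject classifier, and $\Sub(X)$ for the lattice of subobjects of $X$.

\blk
A \emph{signature} consists of finitely many basic types and finitely many function symbols. Types are generated from the basic types by finite products and by $P$. Terms are formed from variables and function symbols by means of tuples, projections, equality, membership and comprehension. Formulas are the terms of type $\Omega$, and connectives and quantifiers are abbreviations. A type or a sentence of the empty signature is called \emph{pure}.

A \emph{theory} is a set of sentences in a signature, and provability refers to intuitionistic higher order logic as in \cite[chapter 3]{bell} or \cite[D4.1]{elephant}. A theory is \emph{decidable} if its set of theorems is recursive.

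\blk\label{Syntactic}
We use the following facts from \cite[chapter 3]{bell} and \cite[D4.3]{elephant}. The theorems of a theory $T$ hold in its models in any topos. Logical functors preserve the interpretation of types and terms. There is a small topos $\E_T$, the syntactic topos, with a model of $T$ in which only the theorems of $T$ hold, and every object of $\E_T$ is a subobject of the interpretation of a type.

The toposes $\E_T$ with $T$ finite are the finitely presented toposes. Deciding $T$ amounts to deciding equality between arrows of $\E_T$.

\subsection{Points and sizes}

\blk\label{Points}
By a \emph{point} of a topos $\E$ we mean a functor $p:\E\to\Set$ preserving finite limits, epimorphisms and finite unions of subobjects (including the empty union). It then preserves finite coproducts and quotients of equivalence relations. Morphisms of points are natural transformations. For $u:X\to Y$ and $x\in pX$ we write $u(x)$ instead of $p(u)(x)$.

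The completeness theorem of G\"odel and Deligne (see \cite[D1.5]{elephant}), applied to $\E$ as a small coherent category, says the following: \emph{for every proper subobject $A$ of an object $X$ there is a point $p$ with $pA\neq pX$.}

A family of points is \emph{conservative} if such a $p$ can always be found in the family. In that case, for subobjects $A,B$ of $X$, one has $A\subset B$ as soon as $pA\subset pB$ for all $p$ in the family.

\blk\label{Size}
Let $n$ be an ordinary natural number. An object or a type $X$ has \emph{size at most $n$} if it satisfies
\[ \forall x_0,\dots,x_n\in X,\quad \bigvee_{i<j}x_i=x_j . \]
It has \emph{bounded size} if this holds for some $n$. The condition says that $X^{n+1}$ is the union of its partial diagonals. It is therefore preserved by logical functors, and by \ref{Points} it holds if and only if $|pX|\leqslant n$ for every point $p$. In particular it passes to subobjects, and a product of objects of sizes at most $m$ and $n$ has size at most $mn$.

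\blk\label{Local}
We call a topos \emph{local} if $0\neq 1$ in $\Sub(1)$, and $U\cup V=1$ implies $U=1$ or $V=1$. In a local topos an object of size at most $n$ has at most $n$ global elements.

We recall the filter quotient construction \cite[V.9]{mm}. For a filter $F$ of $\Sub(1)$ there is a topos $\E/F$ with a logical functor $\E\to\E/F$ which is surjective on objects. The Heyting algebra of subterminal objects of $\E/F$ is $\Sub(1)/F$, so $\E/F$ is local when $F$ is prime. By the prime filter theorem, \emph{for every subterminal object $U\neq 1$ of $\E$ there is a local filter quotient of $\E$ in which $U$ is still different from $1$.}

\subsection{Profinite categories}

\blk
In this paper a \emph{profinite category} is a category $C$ with \emph{finitely many objects}, whose hom-sets $C(d,c)$ are Stone spaces, and whose composition is continuous. A \emph{finite quotient} of $C$ is its quotient by a congruence with open classes; it has the same objects as $C$.

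As for semigroups \cite{numakura}, $C$ is the cofiltered limit of its finite quotients. Indeed, let $\chi$ be a continuous map from the space of arrows to a finite set, and identify two parallel arrows $f,f'$ when $\chi(ufv)=\chi(uf'v)$ for all $u,v$. This is a congruence, and its classes are open by compactness. Such congruences separate arrows, and compactness gives the claim.

\blk
We denote by $\Fin(C)$ the category of presheaves $X$ on $C$ such that the sets $X(c)$ are finite and the actions
\[ X(c)\times C(d,c)\to X(d),\qquad (x,f)\mapsto xf \]
are continuous. It has finite hom-sets. Among all presheaves it is closed under finite limits, finite colimits and subpresheaves. It is the directed union of its full subcategories $\Fin(D)$, where $D$ ranges over the finite quotients of $C$.

\blk\label{Yoneda}
\begin{stm}{Lemma}
Let $\ev_c:\Fin(C)\to\Set$ be evaluation at $c$. The map $C(d,c)\to\Nat(\ev_c,\ev_d)$ is a homeomorphism, for the topology of pointwise convergence on its target.
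\end{stm}
\begin{pf}
One has $\ev_c=\operatorname{colim}_D\Hom(D(-,c),-)$, with $D$ ranging over the finite quotients. Hence $\Nat(\ev_c,\ev_d)=\lim_D D(d,c)=C(d,c)$. The map is thus a continuous bijection from a compact space to a Hausdorff space.
\end{pf}

\blk
\begin{stm}{Definition}
A profinite category $C$ is \emph{virtually finite} if, for all objects $c$ and $d$, the group $\Aut(d)$ acting by precomposition has finitely many orbits on $C(d,c)$.
\end{stm}
Equivalently, each slice $C_{/c}$ has finitely many isomorphism classes of objects. Finite categories and profinite groups are virtually finite. A profinite monoid with group of units $G$ is virtually finite when it has finitely many cosets $mG$.

\section{Statement of the main results}\label{SecStatement}

\blk\label{MainTh}
\begin{stm}{Theorem}
For a finitely axiomatized theory $T$, the following are equivalent:
\begin{enumerate}
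\item $T$ is decidable.
\item For every type $X$ there is an $n$ such that $T$ proves that $X$ has size at most $n$.
\item There is an $N$ such that $T$ proves that $P\Omega$ and all the basic types have size at most $N$.
\end{enumerate}
When these conditions hold, the set of theorems of $T$ is primitive recursive. Moreover a sentence is a theorem of $T$ as soon as it holds in all models of $T$ in the toposes $\Fin(D)$, for $D$ a finite category.
\end{stm}

The implication $(2)\Rightarrow(3)$ is trivial and $(1)\Rightarrow(2)$ is proposition \ref{Undec} below. The rest is proved in section \ref{SecGeneral}, from the description of toposes with finite hom-sets given by the next theorem.

\blk\label{ClassTh}
\begin{stm}{Theorem}
For a topos $\E$, the following are equivalent:
\begin{enumerate}
\item The hom-sets of $\E$ are finite.
\item Every lattice $\Sub(X)$ satisfies the ascending chain condition.
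\item $\E$ is equivalent to $\Fin(C)$ for a virtually finite profinite category $C$.
\end{enumerate}
One can choose $C$ so that its idempotents split. It is then unique up to an equivalence inducing homeomorphisms on hom-sets, being equivalent to the opposite of the category of points of $\E$. Finally, for any profinite category $C$, the category $\Fin(C)$ is a topos if and only if $C$ is virtually finite.
\end{stm}

Here $(3)\Rightarrow(1)\Rightarrow(2)$ is clear, since $\Sub(X)=\Hom(X,\Omega)$. We now prove the parts of the two theorems which need no structure theory.

\blk\label{Undec}
\begin{stm}{Proposition}
Let $T$ be any theory. Assume that there is a type $X$ such that for no $n$ does $T$ prove that $X$ has size at most $n$. Then $T$ is undecidable.
\end{stm}

We use Trakhtenbrot's theorem (\cite{trakhtenbrot}, \cite[2.1]{bgg}): no recursive set of relational first order sentences without equality contains all the unsatisfiable ones and none of those having a finite model. The translation below is the G\"odel--Gentzen translation, with falsity replaced by a parameter as in \cite{friedman}.

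\medskip
\begin{pf}
Let $\sigma$ be such a sentence, written with $\neg$, $\wedge$ and $\forall$. Take a variable $u$ of type $\Omega$, a variable $V$ of type $PX$, and for each $k$-ary relation symbol of $\sigma$ a variable $R$ of type $P(X^k)$. Write ${\sim}\psi$ for $\psi\Rightarrow u$, and define
\begin{align*}
R(\bar x)^u&={\sim}{\sim}(\bar x\in R), & (\neg\psi)^u&={\sim}\psi^u,\\
(\psi\wedge\psi')^u&=\psi^u\wedge\psi'^u, & (\forall x\,\psi)^u&=\forall x\,(x\in V\Rightarrow\psi^u).
\end{align*}
Let $\sigma^*$ be the universal closure of the formula $\big((\exists x\; x\in V)\wedge\sigma^u\big)\Rightarrow u$.

If $\sigma$ is unsatisfiable, the G\"odel--Gentzen translation of $\neg\sigma$ is provable in minimal logic \cite[2.3]{ts}. Minimal logic has no rule for falsity, so in this proof one can replace falsity by $u$. One can also relativize it to the inhabited set $V$. Hence $T\vdash\sigma^*$.

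Assume now that $\sigma$ has a model $M$ on $\{0,\dots,n\}$. Given $x_0,\dots,x_n\in X$, put
\[ u=\bigvee_{i<j}x_i=x_j,\qquad V=\{x_0,\dots,x_n\},\qquad R=\{x_{\bar a}\mid \bar a\in R^M\}, \]
where $x_{\bar a}=(x_{a_1},\dots,x_{a_k})$. We claim that $\psi^u(x_{\bar a})$ is provable when $M\models\psi(\bar a)$, and that ${\sim}\psi^u(x_{\bar a})$ is provable otherwise.

For a true atomic formula this is immediate. If $\bar a\notin R^M$, then $x_{\bar a}\in R$ is a disjunction of equations $x_{\bar a}=x_{\bar b}$ with $\bar b\neq\bar a$, and each of them implies $u$. The induction steps for $\neg$ and $\wedge$ are immediate, and a quantifier over $V$ is a finite conjunction. This proves the claim.

In particular $\sigma^u$ is provable for these values of the variables, so $\sigma^*$ implies that $X$ has size at most $n$. Hence $T\nvdash\sigma^*$. By Trakhtenbrot's theorem the set $\{\sigma\mid T\vdash\sigma^*\}$ is not recursive.
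\end{pf}

\blk\label{ACC}
\begin{stm}{Lemma}
If all the subobject lattices of a topos $\E$ satisfy the ascending chain condition, then $\E$ has finite hom-sets and all its objects have bounded size.
\end{stm}
\begin{pf}
For $U\subset X$ let $U^{\uparrow}=\{S\in PX\mid U\subset S\}$. Then $U\subset V$ if and only if $V^{\uparrow}\subset U^{\uparrow}$, as one sees by considering the global element of $PX$ naming $V$. So $\Sub(X)^{\mathrm{op}}$ embeds in $\Sub(PX)$, and $\Sub(X)$ also satisfies the descending chain condition. A distributive lattice with both chain conditions is finite. Taking graphs embeds $\Hom(X,Y)$ in $\Sub(X\times Y)$, so hom-sets are finite.

The second claim adapts the usual proof that the double power set of an infinite set is Dedekind infinite. For $n\geqslant1$, let $K_n\subset PX$ be the image of the map $X^n\to PX$ sending $(x_1,\dots,x_n)$ to $\{x_1,\dots,x_n\}$. These subobjects increase, so $K_{n+1}=K_n$ for some $n$. Internally, for all $x_0,\dots,x_n$ there are then $y_1,\dots,y_n$ with $\bigwedge_i\bigvee_j x_i=y_j$. Distributing the conjunction gives a disjunction indexed by the maps $\{0,\dots,n\}\to\{1,\dots,n\}$. None of these maps is injective, so $X$ has size at most $n$.
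\end{pf}

\blk\label{IsTopos}
The next proposition extends the familiar example of finite presheaves on a category with finite slices \cite[A2.1]{elephant}.

\medskip\noindent
\begin{stm}{Proposition}
If $C$ is virtually finite, then $\Fin(C)$ is closed under power objects in the topos of all presheaves on $C$. In particular it is a topos.
\end{stm}
\begin{pf}
Let $X\in\Fin(C)$. The set $PX(c)$ consists of the subpresheaves $S$ of $C(-,c)\times X$, and an arrow $f:c'\to c$ acts by
\[ Sf=\{(v,x)\mid (fv,x)\in S\}. \]
The group $\Aut(d)$ is compact, since it is a projection of the closed set of pairs of mutually inverse endomorphisms of $d$. It acts continuously on $C(d,c)\times X(d)$ with finitely many orbits. These orbits are closed, hence also open. Each $S(d)$ is a union of orbits, so $PX(c)$ is finite and each $S(d)$ is open and closed.

Fix $S$. The subpresheaf $Sf$ of $C(-,c')\times X$ is determined by the truth of $(fv,x)\in S$ for $(v,x)$ in a finite set of representatives of orbits. Each of these conditions is open and closed in $f$. Hence $f\mapsto Sf$ is continuous, and $PX\in\Fin(C)$.
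\end{pf}

\section{Proof in the case of finite hom-sets}\label{SecCore}

The completeness theorem gives many points, but it does not say that finitely many are enough. That comes from the subobject classifier. The first lemma is stated for an arbitrary topos, because we will use it again in section \ref{SecGeneral}.

\blk\label{FewPoints}
\begin{stm}{Lemma}
A topos in which $\Omega$ has at most $N$ subobjects has a conservative family of at most $N$ points.
\end{stm}
\begin{pf}
For each subobject $S$ of $\Omega$ which is not contained in $\top:1\to\Omega$, choose by \ref{Points} a point $p_S$ such that $p_S(S)$ has an element different from $\top$.

Let $A$ be a proper subobject of $X$, with characteristic map $\chi$. The image $S$ of $\chi$ is not contained in $\top$. As $p_S(X)\to p_S(S)$ is surjective, there is an $x\in p_S(X)$ with $\chi(x)\neq\top$. This means that $x\notin p_S(A)$.
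\end{pf}

\blk\label{Cyclic}
\emph{From now until \ref{Retract}, $\E$ is a topos with finite hom-sets.} By \ref{ACC} and \ref{Size}, all its points take values in finite sets.

Let $p$ be a point and $x\in pX$. Since $\Sub(X)$ is finite and $p$ preserves intersections, there is a smallest subobject $\gen{x}$ of $X$ with $x\in p\gen{x}$. A pair $(A,a)$ with $a\in pA$ is \emph{cyclic} if $\gen{a}=A$. For such a pair, an arrow $u:A\to X$ is determined by $u(a)$, as one sees by taking an equalizer. Its image is $\gen{u(a)}$, because $u^{-1}\gen{u(a)}$ contains $a$ and so is all of $A$.

The cyclic pairs, with the arrows preserving the marked elements, thus form a preorder $I_p$ in which every arrow is an epimorphism of $\E$. It is non-empty, and it is cofiltered because $\gen{(a,b)}\subset A\times B$ maps to both $(A,a)$ and $(B,b)$. Evaluation at the marked elements gives an isomorphism
\[ \operatorname*{colim}_{(A,a)\in I_p^{\mathrm{op}}}\Hom(A,-)\simeq p . \]

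\blk\label{Lifting}
\begin{stm}{Lemma}
Let $p$ and $q$ be points. For the topology of pointwise convergence, $\Nat(p,q)$ is the Stone space $\lim_{(A,a)\in I_p}qA$, and all the projections of this limit are surjective. Given $x\in pX$ and $y\in qX$, there is a morphism $f:p\to q$ with $f(x)=y$ if and only if $y\in q\gen{x}$.
\end{stm}
\begin{pf}
By \ref{Cyclic} and the Yoneda lemma, $f\mapsto(f(a))_{(A,a)}$ is a bijection from $\Nat(p,q)$ to the limit. The topologies agree since $f(x)$ is the component of $f$ at $(\gen{x},x)$. The diagram is a cofiltered diagram of finite sets and surjections, so its projections are surjective by compactness. The last assertion is this surjectivity at $(\gen{x},x)$.
\end{pf}

\blk\label{Reconstruct}
Fix any finite conservative family of points $(p_c)$; one exists by \ref{FewPoints}. Let $C$ be the category whose objects are the indices $c$, with
\[ C(d,c)=\Nat(p_c,p_d). \]
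The composite $fg$ in $C$ is the composite $g\circ f$ of natural transformations. Composition is continuous for pointwise convergence, so $C$ is a profinite category. Setting $\Phi X(c)=p_cX$ defines a functor $\Phi:\E\to\Fin(C)$.

\medskip\noindent
\begin{stm}{Proposition}
The functor $\Phi$ is an equivalence.
\end{stm}
\begin{pf}
It preserves finite limits, epimorphisms, finite unions, finite coproducts and quotients of equivalence relations, and it reflects inclusions of subobjects. Applying the last property to the image of an arrow, and to the diagonal of its kernel pair, shows that $\Phi$ reflects isomorphisms. Applying it to equalizers shows that $\Phi$ is faithful.

By \ref{Lifting}, the subpresheaf of $\Phi X$ generated by $x\in p_cX$ is $\Phi\gen{x}$. Every subpresheaf is a finite union of these, so $\Sub(X)\to\Sub(\Phi X)$ is an isomorphism. In particular the graph of a morphism $\Phi X\to\Phi Y$ is $\Phi R$ for some $R\subset X\times Y$. The projection $R\to X$ is invertible since its image under $\Phi$ is. Hence $\Phi$ is full.

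Let $Y\in\Fin(C)$ and $y\in Y(c)$. For each $d$, the map $f\mapsto yf$ is a continuous map from $C(d,c)=\lim_{I_{p_c}}p_dA$ to a finite set, so it factors through one of the projections. There are finitely many $d$, so one pair $(A,a)$ works for all of them. Since $C(-,c)\to\Phi A$ is a surjective morphism of presheaves, these factorizations form a morphism $\Phi A\to Y$, and it sends $a$ to $y$.

Taking the coproduct over all the elements of $Y$ gives a surjection $\Phi B\to Y$. Its kernel pair is $\Phi R$ for some $R\subset B\times B$, and $R$ is an equivalence relation because $\Phi$ preserves finite limits and reflects inclusions. Hence $Y\simeq\Phi(B/R)$.
\end{pf}

\txt
We have to show that $C$ is virtually finite. The next lemma provides a single element which detects the automorphisms of a point.

\blk\label{Omega}
\begin{stm}{Lemma}
For every point $p$ there is an element $\omega\in p\Omega$ such that any endomorphism of $p$ fixing $\omega$ is invertible.
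\end{stm}
\begin{pf}
The set $p\Omega$ is a finite lattice, on which the endomorphisms of $p$ act by lattice homomorphisms. As $p0=\emptyset$, one has $\bot\neq\top$ in $p\Omega$. The subobject of $\Omega\times\Omega$ classified by $\vee$ is the union of $\top\times\Omega$ and $\Omega\times\top$, and $p$ preserves this union. So in $p\Omega$ the equation $v\vee w=\top$ implies $v=\top$ or $w=\top$. It follows that the join $\omega$ of all the elements different from $\top$ is itself different from $\top$.

Let $g$ be an endomorphism of $p$ fixing $\omega$. Let $x\neq x'$ in $pX$, and let $\delta:X\times X\to\Omega$ classify the diagonal. Then $\delta(x,x')\leqslant\omega$, and so
\[ \delta(g(x),g(x'))=g(\delta(x,x'))\leqslant g(\omega)=\omega\neq\top . \]
Hence $g(x)\neq g(x')$. Every component of $g$ is thus an injection of a finite set into itself, and $g$ is invertible.
\end{pf}

\blk\label{Orbits}
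\begin{stm}{Proposition}
Let $f,f':p\to q$ be two morphisms of points with the same component at $P\Omega$. Then $f'=g\circ f$ for an automorphism $g$ of $q$. In particular the category $C$ of \ref{Reconstruct} is virtually finite.
\end{stm}
\begin{pf}
Let $\omega\in q\Omega$ be given by \ref{Omega}, and let $(A,a)\in I_p$. Consider the subobject
\[ R=\gen{(f(a),\omega)}\subset A\times\Omega \]
and its classifying map $r:A\to P\Omega$. Since $R$ is the pullback of the membership relation along $r\times\Omega$, whether a pair $(b,\omega)$ belongs to $qR$ depends only on $r(b)\in q(P\Omega)$. By naturality and the hypothesis,
\[ r(f'(a))=f'(r(a))=f(r(a))=r(f(a)). \]
Hence $(f'(a),\omega)\in qR$. By \ref{Lifting}, the closed set
\[ Z(A,a)=\{g\in\Nat(q,q)\mid g(f(a))=f'(a)\text{ and }g(\omega)=\omega\} \]
is non-empty. An arrow $(A',a')\to(A,a)$ gives an inclusion $Z(A',a')\subset Z(A,a)$, so by compactness some $g$ lies in all these sets. It satisfies $g\circ f=f'$, and it is invertible by \ref{Omega}.

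The last assertion follows because there are only finitely many maps from $p_c(P\Omega)$ to $p_d(P\Omega)$.
\end{pf}

\blk\label{Retract}
\begin{stm}{Proposition}
Every point $p$ of $\E$ is a retract of one of the $p_c$.
\end{stm}
\begin{pf}
Let $(A,a)\in I_p$, and let $A^-$ be the union of the finitely many proper subobjects of $A$. Then $a\notin pA^-$, so $A^-$ is proper. By conservativity there are $c$ and $x\in p_cA$ with $x\notin p_cA^-$, that is, with $\gen{x}=A$.

The finite non-empty sets of such pairs $(c,x)$ form a diagram on $I_p$, because by \ref{Cyclic} an epimorphism sends generators to generators. An element of its limit gives an index $c$ and a morphism $f:p\to p_c$ such that $\gen{f(a)}=A$ for all $(A,a)\in I_p$.

By \ref{Lifting}, for each $(A,a)$ the closed set of morphisms $g:p_c\to p$ with $g(f(a))=a$ is non-empty. These sets form a cofiltered family. Any $g$ in their intersection satisfies $g\circ f=\mathrm{id}_p$.
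\end{pf}

\blk
\textbf{Proof of theorem \ref{ClassTh} : }
Lemma \ref{ACC} gives $(2)\Rightarrow(1)$, and propositions \ref{Reconstruct} and \ref{Orbits} give $(1)\Rightarrow(3)$.

Let $C$ be a profinite category such that $\Fin(C)$ is a topos. The functors $\ev_c$ form a finite conservative family of points. By \ref{Yoneda}, the category attached to this family in \ref{Reconstruct} is $C$ itself, so $C$ is virtually finite by \ref{Orbits}. The converse is \ref{IsTopos}. If moreover idempotents split in $C$, then by \ref{Retract} every point is isomorphic to some $\ev_c$. This gives the uniqueness statement.

It remains to find, for a given $\E$, a category in which idempotents split. Take $C$ as in \ref{Reconstruct}. Two idempotents $e,e'$ of an object $c$ which lie in the same $\Aut(c)$-orbit satisfy $ee'=e'$ and $e'e=e$, so they define isomorphic retracts of $p_c$. By \ref{Orbits} and \ref{Retract}, $\E$ therefore has finitely many points up to isomorphism. Apply \ref{Reconstruct} to a set of representatives. Idempotents split in the resulting category, because a retract of a point is a point. $\square$

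\section{Proof in the general case}\label{SecGeneral}

The syntactic topos of a theory satisfying condition (3) of theorem \ref{MainTh} can have infinite hom-sets. We show that its local filter quotients have finite ones, so that the previous section applies to them.

\blk\label{Power}
\begin{stm}{Proposition}
In any topos $\E$, if $P\Omega$ has size at most $N$ and $X$ has size at most $n$, then $PX$ has size at most $2^{nN}$.
\end{stm}
\begin{pf}
Put $m=2^{nN}$ and $Y=(PX)^{m+1}$, and assume that the union $U$ of the partial diagonals of $Y$ is a proper subobject. Then $U$ is a subterminal object of $\E_{/Y}$ different from $1$. By \ref{Local} it stays different from $1$ in some local filter quotient $\E'$ of $\E_{/Y}$. Let $X'$ be the image of $X$ under the logical functor $\E\to\E_{/Y}\to\E'$. The projections of $Y$ give $m+1$ global elements of $PX'$, which are pairwise distinct because $U\neq1$ in $\E'$. So $X'$ has more than $m$ subobjects.

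On the other hand $\E'$ is local, so in $\E'$ the set $\Sub(\Omega)=\Hom(1,P\Omega)$ has at most $N$ elements. By \ref{FewPoints}, $\E'$ has a conservative family of at most $N$ points. Each of them sends $X'$ to a set with at most $n$ elements, and a subobject of $X'$ is determined by its images under these points. So $X'$ has at most $2^{nN}$ subobjects, a contradiction.
\end{pf}

\blk\label{Restrict}
The inclusion $\Fin(D)\subset\Fin(C)$ attached to a finite quotient need not be logical. But a sentence involves only finitely many power objects, and it is enough to preserve these.

\medskip\noindent
\begin{stm}{Lemma}
Let $C$ be virtually finite, let $M$ be a structure in $\Fin(C)$, and let $\Gamma$ be a finite set of sentences. Let $\Theta$ be a finite set of types which is closed under subexpressions and contains $\Omega$, the types occurring in the signature, and the types of all variables and subterms of the sentences of $\Gamma$. Let $D$ be a finite quotient of $C$ such that the interpretations of the types in $\Theta$ lie in $\Fin(D)$. Then $M$ is also a structure in the topos $\Fin(D)$, and it satisfies the same sentences of $\Gamma$ in the two toposes.
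\end{stm}
\begin{pf}
The full subcategory $\Fin(D)$ is closed under finite limits and subobjects. So if $X$ and its power object $PX$ in $\Fin(C)$ both lie in $\Fin(D)$, then $PX$, with its membership relation, is also a power object of $X$ in $\Fin(D)$. The types in $\Theta$ therefore have the same interpretation in the two toposes. Tuples, projections, equality, membership and comprehension are interpreted using only finite limits and the universal property of these power objects. By induction, all subterms of the sentences of $\Gamma$ have the same interpretation too.
\end{pf}

\blk
\textbf{Proof of theorem \ref{MainTh} : }
Assume (3), with $N\geqslant1$. Define $b(X)=N$ for a basic type $X$, and
\[ b(1)=1,\qquad b(X\times Y)=b(X)b(Y),\qquad b(PX)=2^{Nb(X)}. \]
By \ref{Size} and \ref{Power}, every type $X$ has size at most $b(X)$ in $\E_T$. This proves (2). It also shows, by \ref{Syntactic}, that every object of $\E_T$ has bounded size.

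Let $\varphi$ be a sentence which is not a theorem of $T$. By \ref{Local} there is a local filter quotient $\E$ of $\E_T$ in which the image $M$ of the generic model satisfies $T$ but not $\varphi$. Every object of $\E$ has bounded size, so every set $\Sub(X)=\Hom(1,PX)$ is finite, and $\Sub(\Omega)$ has at most $N$ elements. Thus $\E$ has finite hom-sets. By \ref{FewPoints}, \ref{Reconstruct} and \ref{Orbits}, we may identify $\E$ with $\Fin(C)$, where $C$ is virtually finite and has at most $N$ objects.

Let $\Gamma$ consist of $\varphi$ and the axioms of $T$, and let $\Theta$ be the smallest set of types as in \ref{Restrict}. Let $D$ be the finite quotient of $C$ which identifies two parallel arrows when they act in the same way on the interpretations of all the types in $\Theta$. By \ref{Restrict}, $M$ is a model of $T$ in $\Fin(D)$ which does not satisfy $\varphi$. This proves the completeness assertion. Moreover:
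\begin{itemize}
\item $D$ has at most $N$ objects;
\item each hom-set of $D$ has at most $\prod_{X\in\Theta}b(X)^{b(X)}$ elements;
\item the basic types are interpreted by presheaves whose values have at most $N$ elements.
\end{itemize}

So an arbitrary sentence $\varphi$ is a theorem of $T$ if and only if it holds in all the models of $T$ subject to these three bounds. The bounds are primitive recursive in $\varphi$. Up to isomorphism, the categories and structures which obey them form an explicit finite list. Truth in each of them is computed by a primitive recursive procedure, using the description of power objects in \ref{IsTopos}. Hence the set of theorems of $T$ is primitive recursive, which gives (1). $\square$

\blk
\begin{stm}{Corollary}
A finitely axiomatized theory $T$ has a consistent decidable extension in the same signature if and only if it has a model in $\Fin(D)$ for some non-empty finite category $D$.
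\end{stm}
\begin{pf}
The sentences true in such a model form a consistent decidable extension. Conversely, by \ref{Undec}, a consistent decidable extension proves a bound on the size of $P\Omega$ and of the basic types. Adding these bounds to $T$ gives a finitely axiomatized theory which does not prove $\bot$. By \ref{MainTh} it has a model in some $\Fin(D)$ in which $\bot$ fails, and $D$ is then non-empty.
\end{pf}

\blk\label{Intermediate}
\begin{stm}{Corollary}
Let $L$ be a consistent superintuitionistic propositional logic, and let $T_L$ be the pure theory axiomatized by the universal closures of the formulas of $L$. Then $T_L$ is decidable if and only if $L$ is classical logic. The pure theory ``$\Omega$ has size at most $3$'' is undecidable as well.
\end{stm}
\begin{pf}
For classical logic $P\Omega$ has size at most $4$, and we recover the decidability of propositional type theory \cite{henkin}. If $L$ is not classical, its Lindenbaum algebra has an element $a$ with $a\vee\neg a\neq1$. Then $\{0,a\vee\neg a,1\}$ is a subalgebra, so $L$ holds in the three element chain.

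Let $M_k=\{1,e_1,\dots,e_k\}$ be the monoid with $e_ie_j=e_j$, for $k\geqslant1$. In $\Fin(M_k)$ the Heyting algebra $\Omega$ is the chain of the three right ideals $\emptyset$, $\omega=\{e_1,\dots,e_k\}$ and $\top=M_k$. So $\Fin(M_k)$ satisfies $T_L$, and $\Omega$ has size at most $3$ there. As $\omega e_j=\top$, the set
\[ \{(e_i,\omega)\mid i\in J\}\cup(M_k\times\{\top\}) \]
is a subobject of $M_k\times\Omega$ for every $J\subset\{1,\dots,k\}$. Hence $P\Omega$ has at least $2^k$ elements. Neither theory can therefore bound the size of $P\Omega$, and \ref{Undec} applies.
\end{pf}

\section{A family of examples}\label{SecEx}

If $G$ is a profinite group, then $\Fin(G)$ is a directed union of \emph{logical} subtoposes of the form $\Fin(D)$ with $D$ finite. One could expect the same of every topos with finite hom-sets, in which case these toposes would have only countably many pure theories. This is false. A non-invertible arrow can carry an endomorphism of the group of units, and each new power object then sees one more iterate of it. The mechanism is that of the bisets of self-similar groups \cite{nekrashevych}.

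\blk
Fix a set $S\subset\mathbb{N}$. Let $W$ be the set of words in two letters $s,t$, with empty word $\varepsilon$, and put
\[ W_S=\{s^n\mid n\in\mathbb N\}\cup\{ts^n\mid n\in S\}. \]
Let $G$ be the profinite abelian group of the functions $g:W\to\mathbb Z/2$ which vanish outside $W_S$. We write its law multiplicatively. Since $W_S$ is closed under suffixes, the formula $\alpha_i(g)(w)=g(iw)$ defines a continuous endomorphism $\alpha_i$ of $G$ for each $i\in\{s,t\}$.

Let $B=f_sG\sqcup f_tG\sqcup A$, where $f_sG$ and $f_tG$ are copies of $G$ and $A$ is a copy of $\mathbb Z/2$. It has commuting left and right actions of $G$:
\[ g(f_ih)=f_i\alpha_i(g)h,\qquad (f_ih)g=f_i(hg),\qquad ga=g(\varepsilon)+a,\qquad ag=a \quad (a\in A). \]
Let $M_S=G\sqcup B\sqcup\{z\}$, where $z$ is absorbing and the product of two elements of $B$ is $z$. This is a profinite monoid with group of units $G$. The right action of $G$ on it has three free orbits and three fixed points. So $M_S$ is virtually finite, and $\E_S=\Fin(M_S)$ is a two-valued topos with finite hom-sets.

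The monoid $M_S$ has $2+2^4=18$ right ideals. So $G$ has at most $6\cdot18$ orbits on $M_S\times\Omega$, and $P\Omega$ has size at most $2^{108}$ in $\E_S$, whatever $S$ is.

\blk
\begin{stm}{Theorem}
The set $S$ can be computed from the set $T_S$ of pure sentences true in $\E_S$, by a procedure which does not depend on $S$. In particular the complete theories $T_S$ are pairwise distinct. If $S$ is not recursive, then $T_S$ is undecidable, and there is no logical functor $\Fin(D)\to\E_S$ with $D$ finite.
\end{stm}
\begin{pf}
Write $M=M_S$. We first note that two elements of a right $M$-set generate the same subobject only if they lie in the same $G$-orbit. Indeed, assume $y'=ym$ and $y=y'm'$ with $m\notin G$. Then $y=y(mm')^2=yz$, and so $y'=yzm=y$.

For a non-empty object $X$, let $K(X)$ be the group of the elements of $G$ acting trivially on $X$. By the description of $PX$ in \ref{IsTopos} and the previous remark, $g\in K(PX)$ if and only if $(gm,x)$ and $(m,x)$ lie in the same $G$-orbit for all $m\in M$ and $x\in X$. For $m\in G$ this says that $g\in K(X)$. For $m\in f_iG$ it says that $\alpha_i(g)\in K(X)$. For $m\in A$ it says that $g(\varepsilon)=0$, and for $m=z$ it is no condition.

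Put $X_0=1$ and $X_{k+1}=PX_k$. By induction, $K(X_k)$ consists of the functions vanishing on all words of length less than $k$. If $d_k$ denotes its index in $G$, then
\[ d_{n+2}/d_{n+1}=4\ \text{ if } n\in S,\qquad d_{n+2}/d_{n+1}=2\ \text{ otherwise.} \]

It remains to compute $d_k$ from $T_S$. Let $Y$ be a pure type. The sentences of \ref{Size} give the cardinality $|Y|$ of its underlying set. The sentences
\[ \forall V_0\subset\dots\subset V_{n+1}\in PY,\quad\bigvee_{i\leqslant n} V_i=V_{i+1} \]
give the height of the finite lattice of subobjects of $M\times Y$. This height is the number of subobjects generated by one element. By the first remark it is the number of $G$-orbits on $M\times Y$, which is $3|Y|+3|Y/G|$. So $|Y/G|$ can be computed from $T_S$.

Apply this to $Y=(X_k)^m$, and put $r=|X_k|$. Burnside's formula for the faithful action of $G/K(X_k)$ on $X_k$ gives
\[ 0\leqslant\frac{|Y/G|}{r^m}-\frac1{d_k}\leqslant\Big(1-\frac1r\Big)^m . \]
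As $d_k\leqslant r!$, a value of $m$ computable from $r$ determines $d_k$. This proves the first assertion, and with it the assertions about the theories $T_S$.

Finally, let $F:\Fin(D)\to\E_S$ be logical, with $D$ finite. A pure sentence belongs to $T_S$ exactly when $F$ sends its truth value in $\Fin(D)$ to $1$. This truth value is computable and ranges over a finite set. So $T_S$ is decidable, and $S$ is recursive.
\end{pf}

\txt
The single axiom ``$P\Omega$ has size at most $2^{108}$'' thus defines a theory which is decidable by theorem \ref{MainTh}, and which has a continuum of complete extensions. All of them satisfy conditions (2) and (3) of that theorem, and only countably many are decidable.

\end{document}
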